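\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\del}{del}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Lofano--Newman theorem on collapsing a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A badly chosen sequence of collapses of a simplex can end at a complex other than a point. Lofano and Newman proved that for the simplex on $n$ vertices this happens in dimension $d$ exactly when $n\ge 8$ and $2\le d\le n-4$. We give a short, self-contained proof that can be checked by hand. All the impossible cases come from one parity lemma, which also gives a one-page proof of the theorem of Bagchi and Datta that $\F_2$-acyclic complexes on at most seven vertices are collapsible.
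\end{abstract}

\section{Introduction}

A nonempty face of a simplicial complex is \emph{free} if exactly one other face contains it. Deleting these two faces is an \emph{elementary collapse}, an operation that goes back to Whitehead \cite{Wh} and preserves the homotopy type. A complex is \emph{collapsible} if such steps can reduce it to a vertex. Zeeman's dunce hat \cite{Ze} is contractible but has no free face, and Benedetti and Lutz \cite{BL} showed that the simplex on eight vertices collapses onto a triangulation of it. So the choice of collapses matters, even for a simplex.

A sequence of collapses \emph{gets stuck in dimension $d\ge1$} if it reaches a $d$-dimensional complex without free faces. Lofano and Newman found all the dimensions in which this can happen.

\begin{theorem}[Lofano--Newman \cite{LN}]\label{thm:main}
Let $d\ge1$. If $n\ge 8$ and $2\le d\le n-4$, then the simplex on $n$ vertices collapses to a $d$-dimensional complex that has $n$ vertices and no free face. For every other pair $(n,d)$, no collapsing sequence of this simplex gets stuck in dimension $d$.
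\end{theorem}

Our proof of the second statement uses only the vanishing of the top homology, so we also recover the following results of \cite{LN} and \cite{BD}.

\begin{corollary}\label{cor:main}
For $d\ge 1$, a contractible $d$-complex on $n$ vertices without free faces exists if and only if $n\ge 8$ and $2\le d\le n-4$. Every $\F_2$-acyclic complex on at most seven vertices is collapsible.
\end{corollary}

The proof in \cite{LN} treats $d\ge n-3$ with Alexander duality for homology. For $n\le7$ it quotes Bagchi and Datta \cite{BD}, whose argument relies on the classification of small two-dimensional weak pseudomanifolds. Existence is proved by an induction, justified with discrete Morse theory, that starts from three examples on eight vertices. The example for $d=2$ is quoted from \cite{BL}. The one for $d=3$ is dual to a list of $35$ tetrahedra that was found and checked by computer. The one for $d=4$ is dual to a list of $21$ triangles that was found by hand.

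The proof below is simpler in three respects.
\begin{itemize}
\item A parity argument (Lemma~\ref{lem:odd}) bounds from below the number of ridges of odd degree. This excludes $d\ge n-3$ at once, and it excludes $n\le 7$ after two short counts, with no classification.
\item The examples for $d=2$ and $d=3$ both come from one complex with nine triangles, by the same two operations that perform the induction. No computer search is involved.
\item Both operations are justified by an elementary fact about cones (Lemma~\ref{lem:cone}), in place of discrete Morse theory.
\end{itemize}
The only outside fact we use is that collapses preserve the homotopy type, and hence homology.

Several ingredients are borrowed, although we prove all that we need about them. The induction by stacking and one-point suspension is that of \cite{LN}; for the latter operation see also Joswig and Lutz \cite{JL}. Our capping operation extends stacking. For $d=4$ we keep the $21$ triangles of \cite{LN} and print a complete verification. Lemma~\ref{lem:cone} is a form of the standard argument that non-evasive complexes are collapsible \cite{KSS}. Comparing face degrees with the Euler characteristic is a familiar device, used also in \cite{BD}. The new ingredients, as far as we know, are the parity lemma with its application to seven vertices, and the use of capping to produce examples.

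\section{Preliminaries}

\subsection{Cores and cones}

All complexes are finite. We write $123$ for $\{1,2,3\}$, $\sigma\cup v$ for $\sigma\cup\{v\}$, and $\langle\sigma_1,\sigma_2,\dots\rangle$ for the complex generated by the listed faces. The simplex on $V$ is $\Delta_V$, the $j$-skeleton of $L$ is $L^{(j)}$, and the cone over $L$ with apex $v$ is $v*L$. The faces of $K$ that avoid $x$ form the complex $\del(x,K)$.

In a pure $d$-complex, a \emph{ridge} is a face of dimension $d-1$, and its \emph{degree} is the number of facets containing it. The free faces are the ridges of degree one. For $d\ge1$, a \emph{$d$-core} is a pure $d$-complex all of whose ridges have degree at least two.

A complex with vertex set $V$ is \emph{anticollapsible} if $\Delta_V$ collapses to it. Thus the first half of Theorem~\ref{thm:main} will follow from the existence of an anticollapsible $d$-core on $n$ vertices.

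\begin{lemma}\label{lem:cone}
Every cone is anticollapsible. If $L\subseteq K$ are both anticollapsible and $v$ is a new vertex, then $K\cup(v*L)$ is anticollapsible.
\end{lemma}

\begin{proof}
Suppose $x*A\subseteq\Delta_V$. Removing the pairs $(\sigma,\sigma\cup x)$ with $x\notin\sigma$ and $\sigma\notin A$, in order of decreasing size, collapses $\Delta_V$ to $x*A$. This proves the first claim, and shows that a simplex collapses to each of its nonempty faces.

Now let $V$ be the vertex set of $K$. Then $\Delta_V$ collapses to the simplex on the vertices of $L$, and from there to $L$. Adding $v$ to every face removed along the way, we collapse $v*\Delta_V$ to $\Delta_V\cup(v*L)$. Then we collapse $\Delta_V$ to $K$. The faces removed in this last stage are not in $L$, so no face containing $v$ obstructs them.
\end{proof}

We call the passage from $K$ to $K\cup(v*L)$ \emph{attaching $v$ along $L$}. For example, paths are anticollapsible, since they are built by attaching each vertex along the previous one.

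\subsection{Odd ridges and the top dimensions}

Chains have coefficients in $\F_2$. Call a $d$-core \emph{independent} if it supports no nonzero $d$-cycle. If an acyclic $d$-complex has no free face, then its $d$-faces generate an independent $d$-core. So for the second half of Theorem~\ref{thm:main} we have to rule out independent cores.

\begin{lemma}\label{lem:odd}
Let $C\subseteq\Delta_V$ be an independent $d$-core, where $|V|=n$. For each $v\in V$ there is a ridge $\rho_v$ of odd degree such that $v\notin\rho_v$ and $\rho_v\cup v\notin C$. Consequently, the number $m$ of ridges of odd degree satisfies
\begin{equation}\label{eq:odd}
n\le m\,(n-d-3).
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the sum of the facets that avoid $v$. It is nonzero: if a facet $\sigma$ contains $v$, then the ridge $\sigma\setminus v$ lies in a second facet, which avoids $v$. Hence $\partial(v*c)=c+v*\partial c$ is a nonzero $d$-cycle of $\Delta_V$, and it cannot be supported in $C$. So some ridge $\rho_v$ occurring in $\partial c$ has $\rho_v\cup v\notin C$. All facets containing $\rho_v$ therefore occur in $c$, and their number is odd.

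A ridge of odd degree has $d$ vertices and lies in at least three facets, so it can serve as $\rho_v$ for at most $n-d-3$ elements $v$. This gives \eqref{eq:odd}.
\end{proof}

\begin{corollary}\label{cor:top}
An independent $d$-core on at most $n$ vertices has $2\le d\le n-4$.
\end{corollary}

\begin{proof}
A graph of minimum degree at least two contains a cycle, so $d\ne1$. By \eqref{eq:odd}, $n-d-3>0$.
\end{proof}

\subsection{Seven vertices}

\begin{proposition}\label{prop:seven}
There is no independent core on at most seven vertices.
\end{proposition}

\begin{proof}
Let $C\subseteq\Delta_V$ be an independent $d$-core with $|V|=7$, and let $f_i$ be its number of $i$-faces. By Corollary~\ref{cor:top}, $d$ is $2$ or $3$.

\medskip
\noindent\emph{The case $d=2$.} Passing to a component, we may assume that $C$ is connected. By \eqref{eq:odd}, $m\ge4$. The boundaries of the triangles are linearly independent $1$-cycles, so $f_2\le f_1-f_0+1$. Summing $\deg e-2$ over all edges $e$ gives the contradiction
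\[
m\le 3f_2-2f_1\le f_1-3(f_0-1)\le\frac{(f_0-1)(f_0-6)}2\le3.
\]

\noindent\emph{The case $d=3$.} By \eqref{eq:odd}, $m\ge7$. Each triangle $\rho_v$ has degree exactly three, so $\rho_v\cup w\in C$ for every $w\ne v$. We show in three steps that $m\le6$.

First, every pair $xy\subseteq V$ is an edge. The five $4$-subsets of $V\setminus xy$ form a cycle, so one of them, say $V\setminus xyv$, is not in $C$. It cannot contain $\rho_v$, since it would then have the form $\rho_v\cup w$ with $w\neq v$. Thus $\rho_v$ contains one of $x,y$, and adding the other gives a face containing $xy$.

Second, $f_2-f_3\ge15$. Every edge lies in at least three triangles, because its link is a graph of minimum degree at least two. So if $xyz\notin C$, each of $xy,yz,xz$ forms a triangle with all but at most one of the four remaining vertices. Some vertex $w$ then works for all three, and $\partial(xyz)=\partial(xyw+yzw+xzw)$ is a boundary in $C$. Hence $\partial_2$ has the same rank in $C$ as in $\Delta_V$, namely $\binom62=15$. As $\partial_3$ is injective, $f_3\le\dim\ker\partial_2=f_2-15$.

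Third, let $P$ be the number of ordered pairs of distinct tetrahedra that share a triangle. A triangle of degree $k\in\{2,3,4\}$ accounts for $k(k-1)$ pairs, which equals $5k-8$ if $k$ is even and $5k-9$ if $k=3$. The degrees sum to $4f_3$, so
\[
P=20f_3-8f_2-m.
\]
We can also count these pairs by their union, a $5$-subset of $V$. A $5$-subset containing $j$ tetrahedra accounts for $j(j-1)\ge4j-6$ pairs. There are $21$ such subsets and each tetrahedron lies in three of them, so $P\ge12f_3-126$. Therefore
\[
m\le126-8(f_2-f_3)\le6.\qedhere
\]
\end{proof}

\section{Constructions}

We use two operations. Each adds one vertex $v$. The first, \emph{capping}, keeps the dimension and can remove free ridges.

\begin{lemma}\label{lem:cap}
Let $L\subseteq K$ be anticollapsible complexes, with $K$ pure of dimension $d\ge2$. Suppose that $L^{(d-1)}$ is a $(d-1)$-core and that no two $d$-faces of $L$ share a ridge. Form $X$ from $K$ by deleting the $d$-faces of $L$ and adding $v*L^{(d-1)}$. Then $X$ is anticollapsible and pure of dimension $d$. Its free ridges are those free ridges of $K$ that are not facets of $L$.
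\end{lemma}

\begin{proof}
The complex $K\cup(v*L)$ is anticollapsible by Lemma~\ref{lem:cone}. It collapses to $X$ by removal of the pairs $(\sigma,\sigma\cup v)$, where $\sigma$ runs over the $d$-faces of $L$.

A ridge $\rho$ of $K$ that lies in $L$ gains the facet $\rho\cup v$. It also loses exactly one facet, unless it is itself a facet of $L$, in which case it loses none. The other ridges of $K$ are unaffected. In particular no degree drops, so $X$ is pure. The ridges containing $v$ have degree at least two because $L^{(d-1)}$ is a core.
\end{proof}

When $L$ is generated by a single facet of $K$, capping is the usual \emph{stacking} of that facet, and the free ridges do not change. The second operation, the \emph{one-point suspension at $x$}, raises the dimension.

\begin{lemma}\label{lem:susp}
Let $K$ be anticollapsible and pure of dimension $d\ge1$, and let $x$ be a vertex that lies in every free ridge of $K$. Then
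\[
X=(x*\del(x,K))\cup(v*K)
\]
is anticollapsible and pure of dimension $d+1$. Its free ridges are the sets $\rho\cup v$ with $\rho$ a free ridge of $K$.
\end{lemma}

\begin{proof}
We obtain $X$ from a cone by attaching $v$ along $K$, so Lemma~\ref{lem:cone} applies. The facets of $X$ are the sets $\sigma\cup v$ for all facets $\sigma$ of $K$, and the sets $\sigma\cup x$ for the facets $\sigma$ that avoid $x$. This list is symmetric in $x$ and $v$.

A ridge $\rho\cup v$ has the same degree in $X$ as $\rho$ has in $K$. Hence the free ridges containing $v$ are the stated ones. They all contain $x$, so by symmetry no other ridge containing $x$ is free. A ridge avoiding both $x$ and $v$ is a facet $\sigma$ of $K$, and lies in both $\sigma\cup x$ and $\sigma\cup v$.
\end{proof}

\subsection{Explicit constructions for $n=8$}

\begin{proposition}\label{prop:eight}
For $d=2,3,4$ there is an anticollapsible $d$-core on eight vertices.
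\end{proposition}

\begin{proof}
Start from the cone $\langle125,135,235\rangle$. Attach $4$ along the path $\langle13,15\rangle$, and then $6$ along the path $\langle12,23,34,45\rangle$. This gives the anticollapsible complex
\[
H=\langle125,\ 135,\ 235,\ 134,\ 145,\ 126,\ 236,\ 346,\ 456\rangle .
\]
The last path covers all the edges that were free before it was used. So the only free edges of $H$ are $16$ and $56$. For $d=2$ and $d=3$ we apply one of our two operations to $H$, and then cap off the two free ridges.

\medskip
\noindent\emph{Dimension $2$.} Let $K$ be obtained from $H$ by stacking $235$ with the new vertex $7$. Its free edges are $16$ and $56$, which are facets of the subcomplex
\[
L=\langle134,\ 16,\ 56,\ 257\rangle .
\]
This is a pair of disjoint triangles joined by a path, so $L^{(1)}$ is a core. It is anticollapsible: start from $\langle16,56\rangle$ and attach $3,4,2,7$ along the simplices $1,13,5,25$ respectively. Lemma~\ref{lem:cap} now gives an anticollapsible $2$-core on eight vertices.

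\medskip
\noindent\emph{Dimension $3$.} Let $K$ be the one-point suspension of $H$ at $6$, with new vertex $7$. Its free triangles are $167$ and $567$, which are facets of the subcomplex
\[
L=\langle1256,\ 1347,\ 2357,\ 167,\ 567\rangle .
\]
No two of the three tetrahedra share a triangle. The edge $67$ lies in two triangles of $L$, and every other edge of $L$ lies in one of the tetrahedra, so $L^{(2)}$ is a core. Finally, $L$ is anticollapsible: start from the cone $\langle156,167,567\rangle$ and attach $2,3,4$ along the cones $\langle156,57\rangle$, $\langle17,257\rangle$, $\langle137\rangle$ respectively. Lemma~\ref{lem:cap} gives an anticollapsible $3$-core on eight vertices.

\medskip
\noindent\emph{Dimension $4$.} We use the complex called $Y_8^2$ in \cite{LN}, which we denote by $Y$. Start from the tree $\langle13,27,37,47,58,67,68\rangle$ on $V=\{1,\dots,8\}$ and read the following list row by row. The entry $ij|k$ adds the new edge $ij$ and the triangle $ijk$; in each case $ik$ and $jk$ are already present.
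\[
\begin{array}{ccccccc}
34|7&26|7&23|7&12|3&16|2&18|6&38|1\\
35|8&57|3&56|7&15|6&14|3&45|1&48|5\\
46|8&36|4&24|6&78|4&28|7&25|8&17|8
\end{array}
\]
The result $Y$ contains all $28$ edges. Its vertex links are the following unions of walks.
\[
\begin{array}{ll@{\qquad\qquad}ll}
1:&234562,\ 386,\ 78 & 5:&1483761,\ 28\\
2:&13761,\ 785,\ 46 & 6:&12481,\ 1572,\ 34\\
3:&12741,\ 1857,\ 46 & 7:&23482,\ 2653,\ 18\\
4:&36873,\ 3158,\ 26 & 8:&135271,\ 1645,\ 47
\end{array}
\]
No link contains a $3$-cycle. Three triangles within a $4$-set would form a $3$-cycle in the link of their common vertex. Hence every $4$-subset of $V$ contains at least two triples that are not in $Y$.

Let $Y^*=\{\sigma\subseteq V: V\setminus\sigma\notin Y\}$ be the Alexander dual. The minimal nonfaces of $Y$ are all triples, so $Y^*$ is pure of dimension $4$. By the previous paragraph, every $4$-subset of $V$ lies in at least two facets of $Y^*$. Thus $Y^*$ is a $4$-core on eight vertices.

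We can build $Y$ from the empty family by adding two nested faces at a time, with a complex at every stage. Add first $\emptyset$ and a vertex, then the rest of the tree one vertex and one edge at a time, and then the listed pairs. The duals of these stages are complexes that descend from $\Delta_V$ to $Y^*$, losing two nested faces at each step. Each such step is an elementary collapse, so $Y^*$ is anticollapsible.
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
We show by induction on $n\ge8$ that there is an anticollapsible $d$-core on $n$ vertices whenever $2\le d\le n-4$. The case $n=8$ is Proposition~\ref{prop:eight}. Let $n\ge9$. If $d\le n-5$, stack a facet of the example for $(n-1,d)$. If $d=n-4$, take a one-point suspension of the example for $(n-1,d-1)$. By Lemmas~\ref{lem:cap} and~\ref{lem:susp}, the result is an anticollapsible $d$-core on $n$ vertices. In particular it is contractible and has no free face.

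Conversely, let $X$ be an $\F_2$-acyclic complex of dimension $d\ge1$ on at most $n$ vertices, with no free face. For instance, $X$ may be any complex at which a collapsing sequence of the simplex gets stuck. The $d$-faces of $X$ generate an independent core, so Corollary~\ref{cor:top} and Proposition~\ref{prop:seven} give $2\le d\le n-4$ and $n\ge8$. It follows also that every maximal collapsing sequence of an $\F_2$-acyclic complex on at most seven vertices ends in dimension zero, and hence at a single vertex.
\end{proof}

\section{Conclusions}

The proof rests on two small complexes, $H$ and $Y$. We claim no novelty for $H$ itself. Non-evasive complexes with exactly two free faces were constructed in every dimension by Adiprasito, Benedetti and Lutz \cite{ABL}, and $H$ appears to be one of the two examples with six vertices and nine triangles of Moriyama and Takeuchi \cite{MT}.

The complex $Y$ is the one place where we check a table, and there is some evidence that this case is sporadic. In their disproof of Simon's conjecture, Bolognini and Sentinelli \cite{BS} study $2$-complexes with complete graph and triangle-free vertex links, the property that we checked for $Y$. They report from a computer enumeration that exactly one such complex on eight vertices is shellable and contractible. The relabelling $(1,\dots,8)\mapsto(3,8,6,5,7,4,1,2)$ carries $Y$ to their complex. It would be interesting to find a structural description of it.

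\end{document}
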